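\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sh}{\mathcal S}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}[1]{\par\bigskip\noindent\textbf{Proof of #1.}\quad}

\begin{document}
\title{\bfseries Uniform Generation in Trace Monoids\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a trace of length $k$, in any trace monoid with $n$ generators, can be drawn exactly uniformly in expected time polynomial in $n$ and $k$. Earlier generators need time exponential in $n$ for general monoids. If an error $\eta$ in total variation is allowed, then $\Ot(n^8k^2)$ arithmetic operations suffice, with a polylogarithmic dependence on $1/\eta$. The method also samples the uniform measure at infinity and approximates the growth rate. Finally, it approximates the independence polynomial of any graph throughout Shearer's region, in randomized time polynomial in the inverse of the slack.

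\medskip\noindent\textbf{Keywords:} trace monoid, uniform generation, M\"obius polynomial, Shearer's region
\end{abstract}

\section{Introduction}

A uniform generator receives an integer $k$ and returns one of the objects of size $k$ in a combinatorial family, all with the same probability. For a fixed family with a suitable specification, the recursive method~\cite{FZV} and Boltzmann samplers~\cite{DFLS} do this efficiently. The problem is harder when the family is part of the input and is described succinctly. Trace monoids are a basic example: a graph on $n$ vertices describes the monoid, but the automata for its normal forms can have exponentially many states.

Let $A$ be an alphabet of $n$ letters and let $I$ be an irreflexive symmetric relation on $A$. The trace monoid $\M$ is generated by $A$, subject to $ab=ba$ for $(a,b)\in I$~\cite{CF,Viennot}. Its elements, the \emph{traces}, model the executions of a concurrent system with $n$ actions. Abbes and Mairesse~\cite{AM} constructed the uniform measure on the infinite traces of any such monoid, together with sub-uniform measures on finite traces. They realized these measures by Markov chains on the cliques of $(A,I)$, and deduced a rejection algorithm for the set $\M_k$ of traces of length $k$. The number of cliques can be exponential in $n$. Exact counting offers no way out: the numbers $\#\M_1,\dots,\#\M_n$ determine the number of cliques, which is \#P-hard to compute.

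The exponential cost has persisted. The sampler of Bernardi and Gim\'enez~\cite{BG} is linear in $k$, but works on an explicit automaton. Abbes and Jug\'e~\cite{AJ} generate sub-uniform and infinite traces from a decomposition into pyramidal traces. For general monoids they need either exponentially many precomputed values or an exponentially small production rate; they obtain good bounds for chordal graphs and for graphs of bounded tree-width. De Colnet, Meel and Mathur~\cite{CMM} count and sample, approximately, the traces that meet a regular language. Their time is polynomial in $k^\omega$, where $\omega$ is the largest size of a clique.

We remove the exponential cost, with no assumption on $(A,I)$. The uniform distribution on $\M_k$ can be sampled exactly in expected time polynomial in $n$ and $k$ (Th.~\ref{th:exact}). It can be sampled with a negligible error in time almost quadratic in $k$ (Th.~\ref{th:quad}). We also obtain polynomial algorithms for the number of traces, for the growth rate, and for the measures of~\cite{AM} (Ths.~\ref{th:count}, \ref{th:root} and~\ref{th:boundary}).

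The same obstacle is known in another setting. The M\"obius polynomial of $\M$ is an independence polynomial evaluated at negative arguments, and its smallest root is Shearer's threshold for the Lov\'asz Local Lemma~\cite{Shearer,SS}. For graphs of maximum degree $d$, Harvey, Srivastava and Vondr\'ak~\cite{HSV} approximate this polynomial within $1+\theta$, at points of Shearer's region with slack $\alpha$, in time $(n/\theta\alpha)^{O(\log d/\sqrt\alpha)}$. They ask for the optimal dependence on the slack. Achlioptas, Kritharidis and Zampetakis~\cite{AKZ} locate the threshold within $\alpha$ in time $\mathrm{poly}(n,1/\alpha)(d+1)^{O(1/\sqrt\alpha)}$. Both algorithms are deterministic. Using randomness, we solve both problems in time polynomial in $n$, $1/\alpha$ and $1/\theta$, for all graphs (Th.~\ref{th:shearer}).

Our starting point is the pyramidal decomposition of~\cite{AJ}, whose numerical form is the deletion recursion of~\cite{Shearer,Weitz}. We replace its $2^n$ coefficients by short random lists. Storing samples inside a dynamic program is the principle of the approximation schemes for automata and grammars~\cite{ACJR,MC}. Closer to our problem, Yin and Zhang~\cite{YZ} compress the deletion recursion deterministically at high temperature, where it contracts errors in mean square. We have to work up to the critical point, without such a contraction. The new ingredients are lists that are accurate for all sub-alphabets at once, and a bound on the propagation of their errors which uses only the fact that pyramidal traces form a prefix code.

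Section~\ref{s:warm} presents the decomposition and the main idea. Section~\ref{s:sketch} builds the lists, which we call sketches. Section~\ref{s:finite} treats finite traces, and \S\ref{s:infinite} treats the growth rate, infinite traces and Shearer's region. All proofs are in the Appendix.

\section{Warm-up: pyramidal traces and their alphabets}
\label{s:warm}

\paragraph{Notation.}
We view a trace as a heap, that is, a poset of pieces labelled by letters~\cite{Viennot}. Its prefixes are its downward closed subsets. For $L\subseteq\M$ and $S\subseteq A$, let $L|S$ be the set of traces of $L$ whose letters all lie in $S$.

We allow positive rational weights $w_a$ on the letters, extended multiplicatively to traces and additively to sets of traces. The uniform case is $w\equiv1$. Put $\lambda(j)=w(\M_j)$ and $G=\sum_j\lambda(j)X^j$. By~\cite{CF},
\begin{equation}\label{e:cf}
G=1/\mu,\qquad \mu=\sum_{c\text{ clique of }(A,I)}w(c)(-X)^{|c|}.
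\end{equation}
The radius of convergence $p_0$ of $G$ is the smallest positive root of $\mu$, called the \emph{principal root}.

Costs count arithmetic operations, comparisons and draws of uniform integers. All the numbers involved have polynomial bit length, except in one rarely executed branch whose cost is accounted for separately. The notation $\Ot$ hides factors polylogarithmic in $n$, $k$ and the inverses of the error and slack parameters.

\paragraph{Pyramidal traces.}
Following~\cite{AJ}, a trace is \emph{$a$-pyramidal} if it has exactly one piece labelled $a$ and this piece is its greatest element. Let $\R_a$ be the set of these traces. Fix a total order on $A$, and put
\[
D(a)=\{b\ne a:(a,b)\notin I\},\qquad V_b=\{c\in A:c\ge b\}.
\]
For $b\in D(a)$, put
\[
V_{ab}=A\setminus\bigl(\{a\}\cup\{c\in D(a):c<b\}\bigr),\qquad \Q_{ab}=(\R_b|V_{ab})^*.
\]
The next lemma is an iterated form of the decomposition in~\cite{AJ}.

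\begin{lemma}\label{l:dec}
A trace has at most one prefix in $\R_a$. Moreover,
\begin{equation}\label{e:dec}
\M=\prod_{b\in A}(\R_b|V_b)^*,\qquad \R_a=\Bigl(\prod_{b\in D(a)}\Q_{ab}\Bigr)\cdot a,
\end{equation}
where the products follow the order of $A$, and all products and stars are unambiguous.
\end{lemma}

Let $R_a^S$ and $Q_{ab}$ be the weighted generating series of $\R_a|S$ and $\Q_{ab}$, and write $R_a=R_a^A$. Then
\begin{equation}\label{e:rec}
G=\prod_{b\in A}\frac1{1-R_b^{V_b}},\qquad
R_a^S=\mathbf 1_{a\in S}\,w_aX\prod_{b\in D(a)}\frac1{1-R_b^{S\cap V_{ab}}}.
\end{equation}

\paragraph{The idea.}
Fix $p<p_0$. Formula~\eqref{e:rec} involves up to $2^n$ numbers $R_a^S(p)$ for each letter $a$. All of them come from a single measure. Give each $y\in\R_a$ the mass $w(y)p^{|y|}$ and record only its set of letters. The total mass is less than $1$, and $R_a^S(p)$ is the mass of the subsets of $S$. Hence $O(n/\delta^2)$ samples of this measure estimate all these numbers within $\delta$.

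Such additive errors do little harm. With $u=1/(1-\delta)$, we have
\[
\frac1{1-\delta-r/u}=\frac u{1-r}.
\]
So an error $\delta$ in each denominator of~\eqref{e:rec} acts like a change of $p$ by a factor at most $u^n$. The next section carries this out length by length, which removes the parameter $p$.

\section{Sketches for trace monoids}
\label{s:sketch}

\paragraph{Cells and rules.}
Fix $k\ge1$. For $1\le j\le k$, there are two kinds of \emph{cells} $\tau$ of length $j$. Each has a set of traces $L_\tau$ and a set of \emph{rules}, and each rule has a sequence of \emph{factors}.
\begin{itemize}
\item The cell $(a,j)$ has $L_{(a,j)}=\R_a\cap\M_j$. Its rules are the tuples $(j_b)_{b\in D(a)}$ of non-negative integers with sum $j-1$. The factors are the sets $L_{(a,b,j_b)}$, in order, followed by the letter $a$.
\item The cell $(a,b,j)$, for $b\in D(a)$, has $L_{(a,b,j)}=\Q_{ab}\cap\M_j$. Its rules are the triples $(i,m,l)$ of non-negative integers with sum $j$ and $i<j/2\le i+m$. The factors are $L_{(a,b,i)}$, $L_{(b,m)}|V_{ab}$ and $L_{(a,b,l)}$.
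\end{itemize}
Factors of length $0$ are omitted. Rules of the second kind cut a sequence of pyramidal traces around the one that reaches the midpoint. By Lemma~\ref{l:dec}, each trace of $L_\tau$ arises from exactly one rule, in exactly one way.

There are at most $n^2k$ cells. We order them by length, with the first kind before the second at equal length. Every factor is then a letter, or has the form $L_\sigma|V$ for an earlier cell $\sigma$ and a set $V\subseteq A$.

\paragraph{Sketches.}
A \emph{sketch} for $\tau$ is a finite list of subsets of $A$ with positive masses. We write $T_\tau(S)$ for the total mass of the entries contained in $S$. The number $T_\tau(S)$ stands in for $w(L_\tau|S)$.

Suppose that the cells before $\tau$ have sketches. For a rule $\rho$ of $\tau$, let $\Phi_\rho(S)$ be the product over its factors of $T_\sigma(S\cap V)$ for a factor $L_\sigma|V$, and of $w_a\mathbf 1_{a\in S}$ for a letter $a$. Put $\Phi_\tau=\sum_\rho\Phi_\rho$.

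If $\Phi_\tau(A)>0$, a \emph{sample} of $\tau$ is a pair $(\rho,B)$ drawn as follows. Choose $\rho$ with probability $\Phi_\rho(A)/\Phi_\tau(A)$. For each factor $L_\sigma|V$, choose an entry contained in $V$ from the sketch of $\sigma$, proportionally to mass. Let $B$ be the union of these entries and of the letter of the rule, if there is one. Then
\begin{equation}\label{e:sample}
\mathbb P(\text{the rule is }\rho\text{ and }B\subseteq S)=\Phi_\rho(S)/\Phi_\tau(A).
\end{equation}

Fix $\theta,\eta\in(0,1]$. Put $\kappa=n^2$ if $w\equiv1$, and $\kappa=n^2k$ otherwise. Put $\ell=\lfloor\log_2k\rfloor+1$ and $\Lambda=\lceil\log_2(2^{n+1}n^2k/\eta)\rceil$. Let $\ve$ and $\delta$ be the largest powers of $2$, and then $N_j$ the smallest power of $2$, such that
\begin{equation}\label{e:par}
\ve\le\frac{\theta}{12(\ell+1)nk},\qquad \delta\le\frac{\theta}{320nk\kappa},\qquad N_j\ge\frac{3\Lambda}{j\ve\delta}.
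\end{equation}

We build the sketches in order. Let $\tau$ have length $j$. If $\Phi_\tau(A)=0$, its sketch is empty. Otherwise, draw $N_j$ independent samples of $\tau$ and list their sets $B$, each with mass $(1+2j\ve)\Phi_\tau(A)/N_j$. Then add the empty set with mass $2\delta\Phi_\tau(A)$. The upward bias is deliberate: it leaves room for rejection.

\begin{definition}
For $\tau$ of length $j$, put $e_\tau(S)=j\ve\,\Phi_\tau(S)+\delta\,\Phi_\tau(A)$. The sketches are \emph{good} if, for all cells $\tau$ and all $S\subseteq A$,
\begin{equation}\label{e:good}
e_\tau(S)\le T_\tau(S)-\Phi_\tau(S)\le3e_\tau(S).
\end{equation}
\end{definition}

\begin{proposition}\label{p:build}
The sketches are good with probability at least $1-\eta$. They are built in $\Ot(n^6\kappa k^2\theta^{-2})$ operations, and the same bound holds for computing $T_\tau(S)$ and $\Phi_\tau(S)$ for a given pair $(\tau,S)$. Once they are built, a sample of any cell costs $\Ot(n^2)$ operations.
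\end{proposition}

\paragraph{Propagation of errors.}
Define
\[
\widehat R_a^S=\sum_{j=1}^kT_{(a,j)}(S)X^j,\qquad
\widehat G=\prod_{b\in A}\frac1{1-\widehat R_b^{V_b}}=\sum_{j\ge0}\widehat\lambda(j)X^j.
\]
The relative error of an individual value $T_\tau(S)$ can be very large. The key result is that this does not show in $\widehat G$.

\begin{theorem}\label{th:count}
If the sketches are good, then $\lambda(j)\le\widehat\lambda(j)\le(1+\theta)\lambda(j)$ for all $j\le k$.
\end{theorem}

In particular, $\#\M_k$ can be approximated within a factor $1+\theta$, with probability $1-\eta$, in $\Ot(n^8k^2\theta^{-2})$ operations.

\section{Uniform generation of finite traces}
\label{s:finite}

\paragraph{Attempts.}
The procedure $\mathsf{Expand}(\tau,S)$ is called only when $T_\tau(S)>0$. It returns a trace of $L_\tau|S$ or aborts. If $\tau$ has length $j$, it repeats \emph{rounds}. Each round chooses one of the following options, with probabilities proportional to $1$, $3j\ve$ and $3\delta$.
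\begin{enumerate}
\item Draw a sample $(\rho,B)$ of $\tau$. If $B\subseteq S$, \emph{select} $\rho$: call $\mathsf{Expand}(\sigma,S\cap V)$ for each factor $L_\sigma|V$ of $\rho$, and return the product of the results, followed by the letter of $\rho$ if there is one.
\item Draw a sample $(\rho,B)$ of $\tau$. If $B\subseteq S$, make an audit.
\item Make an audit.
\end{enumerate}
An \emph{audit} computes the point $\beta$ of $[1/3,1]$ closest to
\[
\frac{T_\tau(S)-\Phi_\tau(S)}{3e_\tau(S)},
\]
and aborts with probability $\beta$. A round that neither selects a rule nor aborts is followed by another round. Audits are expensive, but there are few of them.

An \emph{attempt} of length $j\le k$ first chooses cells $(b_1,m_1),\dots,(b_s,m_s)$ with $b_1\le\dots\le b_s$ and $m_1+\dots+m_s=j$. The probability of this choice is
\[
\widehat\lambda(j)^{-1}\prod_iT_{(b_i,m_i)}(V_{b_i}).
\]
The attempt then returns the product of the traces $\mathsf{Expand}((b_i,m_i),V_{b_i})$. An abort in any call ends the whole attempt.

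\begin{proposition}\label{p:attempt}
Whether or not the sketches are good, an attempt makes on average at most $2/\delta$ rounds and at most $3$ audits. If they are good, an attempt of length $j$ returns each $x\in\M_j$ with probability exactly $w(x)/\widehat\lambda(j)$, and it makes no audit with probability at least $1-3\theta$.
\end{proposition}

\paragraph{Exact generation.}
Good sketches thus give exactly uniform traces. We cannot check goodness efficiently, since it involves $2^n$ inequalities. We remove this last source of error with a Metropolis chain that draws new sketches at each step, followed by the correction of G\"obel, Liu, Manurangsi and Pappik~\cite{GLMP}.

\begin{theorem}\label{th:exact}
There is a randomized algorithm which, given any pair $(A,I)$ with $n$ letters and an integer $k$, returns an exactly uniform element of $\M_k$. Its expected number of bit operations is polynomial in $n$ and $k$.
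\end{theorem}

\paragraph{Faster generation.}
If a small error is acceptable, the dependence on $k$ becomes almost quadratic. Most of the work can then be shared between samples.

\begin{theorem}\label{th:quad}
Let $w\equiv1$ and $\eta\in(0,1)$.
\begin{enumerate}
\item A trace whose law is within $\eta$ of the uniform law on $\M_k$, in total variation, can be drawn in $\Ot(n^8k^2)$ expected operations.
\item Let $\theta\le1/6$. After a precomputation of cost $\Ot(n^8k^2\theta^{-2})$, which succeeds with probability at least $1-\eta$, independent traces with law within $3\theta$ of uniform can be drawn in $\Ot(n^5k/\theta)$ expected operations each.
\end{enumerate}
\end{theorem}

With general weights, the same holds for the law $w(x)/\lambda(k)$, with one more factor $k$ in each bound.

\paragraph{What remains open.}
We do not reach the bound of Th.~\ref{th:quad} with no error at all. Nor do we know whether the total cost can be linear in $k$ while staying polynomial in $n$. Such a bound would have the following consequence. Take two monoids whose principal roots differ by a factor $1+\alpha$. By~\eqref{e:growth} below, a uniform trace of a suitable length $\Ot(n/\alpha)$ in their product has, with high probability, most of its letters in the factor with the smaller root. A sub-quadratic generator would therefore compare growth rates faster than the Monte-Carlo rate $\alpha^{-2}$. This indicates a difficulty; it is not a lower bound.

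\section{Principal root, boundary and Shearer's region}
\label{s:infinite}

\paragraph{Principal root and sub-uniform measures.}
For $p<p_0$, the sub-uniform measure on $\M$ is $\nu_p(x)=w(x)p^{|x|}/G(p)$.

\begin{theorem}\label{th:root}
Let $\alpha,\eta\in(0,1)$. Each of the following tasks takes $\Ot(n^{10}\alpha^{-2})$ expected operations if $w\equiv1$, and $\Ot(n^{11}\alpha^{-3})$ for general weights.
\begin{enumerate}
\item Computing a rational $\widehat p$ that lies in $[(1-\alpha)p_0,\,p_0]$ with probability at least $1-\eta$.
\item Given a rational $p\le(1-\alpha)p_0$, drawing a trace with law within $\eta$ of $\nu_p$ in total variation.
\end{enumerate}
\end{theorem}

\paragraph{Uniform measure at infinity.}
Let $w\equiv1$. The space of finite and infinite traces carries a unique probability measure $\nu_{p_0}$ under which each $x\in\M$ is a prefix with probability $p_0^{|x|}$. It is supported by the infinite traces, and it is the weak limit of the uniform laws on $\M_k$~\cite[Ths.~3 and~4]{AM}. For $p<p_0$, the corresponding probability under $\nu_p$ is $p^{|x|}$.

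\begin{theorem}\label{th:boundary}
Let $w\equiv1$ and $\eta\in(0,1)$. There is a randomized procedure that outputs finite traces $z_1,z_2,\dots$, the $i$-th one in $n^{10}4^i(i+\log(n/\eta))^{O(1)}$ expected operations, with the following properties. The law of the whole product $z_1z_2\cdots$ is within $\eta$ of $\nu_{p_0}$ in total variation, and
\[
\mathbb P\bigl(|z_1\cdots z_i|<m\bigr)\le\eta+m\,2^{1-i}\qquad(i,m\ge1).
\]
\end{theorem}

So, with probability close to $1$, a prefix of length $m$ is produced in $\Ot(n^{10}m^2)$ operations. The generators of~\cite{AJ} are exact and linear in $m$, but exponential in $n$ in general.

\paragraph{Shearer's region.}
Let $H$ be a graph with vertex set $A$. Its independence polynomial is $Z_H(z)=\sum_c\prod_{a\in c}z_a$, where $c$ ranges over the independent sets. Shearer's region $\Sh$ consists of the non-negative vectors $v$ such that $Z_H(z)\neq0$ for every complex vector $z$ with $|z_a|\le v_a$ for all $a$.

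\begin{theorem}\label{th:shearer}
Let $H$ be any graph and let $\alpha,\theta,\eta\in(0,1)$. The following tasks can be carried out, with probability of error at most $\eta$, in expected time polynomial in the size of the input, $1/\alpha$, $1/\theta$ and $\log(1/\eta)$.
\begin{enumerate}
\item Given a positive rational vector $v$, output a true statement among ``$v\in\Sh$'' and ``$(1+\alpha)v\notin\Sh$''.
\item Given $z\in\mathbb Q(\mathrm i)^A$ with $(1+\alpha)|z|\in\Sh$, compute $\widehat Z$ such that $|\widehat Z/Z_H(z)-1|\le\theta$.
\end{enumerate}
\end{theorem}

Some slack is needed, since testing membership in $\Sh$ is \#P-hard when $\alpha$ is exponentially small~\cite{HSV}. We leave open whether Th.~\ref{th:shearer} can be made deterministic.

\clearpage
\section*{Appendix: proofs}

\pf{Lemma~\ref{l:dec}}
The pieces labelled $a$ in a trace $x$ are totally ordered. An $a$-pyramidal prefix of $x$ must consist of the lowest of them and of all the pieces below it. Conversely, if $a$ occurs in $x$, this set is an $a$-pyramidal prefix. This proves the first claim.

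Since $\M$ is cancellative, it follows that each $x\in\M|S$ factors uniquely as $y_1\cdots y_sz$, with $y_i\in\R_a|S$ and $z\in\M|(S\setminus\{a\})$. Writing $\max$ for the set of labels of the maximal pieces, we have $\max z\subseteq\max x\subseteq\max z\cup\{a\}$.

Apply this in turn to the letters $b_1<\dots<b_d$ of a set $U\subseteq S$. We get a unique factorization $x=x_1\cdots x_dz$, with $x_i\in\bigl(\R_{b_i}|(S\setminus\{b_1,\dots,b_{i-1}\})\bigr)^*$ and $z\in\M|(S\setminus U)$. Moreover $\max z\subseteq\max x\subseteq\max z\cup U$, so $z$ is empty if and only if $\max x\subseteq U$.

Taking $S=U=A$ gives the first identity in~\eqref{e:dec}. The second follows by taking $S=A\setminus\{a\}$ and $U=D(a)$, because $xa$ is $a$-pyramidal exactly when $x\in\M|S$ and $\max x\subseteq D(a)$.\qed

\pf{Proposition~\ref{p:build}}
\emph{Probability.} Fix $S$ and a cell $\tau$ of length $j$, and condition on the earlier sketches. If $\Phi_\tau(A)=0$, all the terms of~\eqref{e:good} vanish. Otherwise put $f=\Phi_\tau(S)/\Phi_\tau(A)$, and let $\widehat f$ be the proportion of the $N_j$ samples with $B\subseteq S$. By~\eqref{e:sample}, $N_j\widehat f$ is binomial with parameter $f$. By construction,
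\[
T_\tau(S)-\Phi_\tau(S)-2e_\tau(S)=(1+2j\ve)(\widehat f-f)\,\Phi_\tau(A).
\]
Since $j\ve\le1/2$, condition~\eqref{e:good} holds as soon as $|\widehat f-f|\le t$, where $t=(j\ve f+\delta)/2$. We have $t^2\ge j\ve\delta f$ and $t\ge j\ve\delta$. Bernstein's inequality thus gives
\[
\mathbb P(|\widehat f-f|>t)\le2\exp\Bigl(-\frac{N_jt^2}{2f+2t/3}\Bigr)\le2\exp\bigl(-\tfrac38N_jj\ve\delta\bigr)\le\frac{\eta}{2^nn^2k}.
\]
A union bound over the pairs $(\tau,S)$ proves the first claim.

\emph{Cost.} For each pair $(a,b)$, put $q_0=1$, $q_i=T_{(a,b,i)}(A)$ and $r_m=T_{(b,m)}(V_{ab})$. As these numbers become available, tabulate $C(s,t)=\sum_{i\le t}q_ir_{s-i}$ for $0\le t<s\le k$. Then
\[
\Phi_{(a,b,j)}(A)=\sum_{j/2\le s\le j}C\bigl(s,\lceil j/2\rceil-1\bigr)\,q_{j-s}.
\]
After storing the partial sums of this expression, we can draw a rule by two binary searches.

For the cells $(a,j)$, multiply the series $\sum_iq_iX^i$ attached to the letters $b\in D(a)$ one after the other, and store the partial sums of each convolution. A rule is then drawn by at most $n$ binary searches. All these tables cost $O(n^2k^2)$ operations.

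We also store, for each pair $(a,b)$ and each $m$, the entries of the sketch of $(b,m)$ that are contained in $V_{ab}$. Each list has at most two distinct masses, so an entry is drawn in constant time. A sample therefore costs $\Ot(n)$ for a cell $(a,b,j)$, and $\Ot(n^2)$ for a cell $(a,j)$. The total cost is $\Ot(n^2k^2+n^3\sum_jN_j)$, and
\[
\sum_{j\le k}N_j=O\bigl(\Lambda\ell/(\ve\delta)\bigr)=\Ot(n^3\kappa k^2\theta^{-2}).
\]
To compute $T_\tau(S)$ and $\Phi_\tau(S)$, scan the lists and redo the convolutions with $S$ in place of $A$.

\emph{Size of the numbers.} Multiplying $w$ by a constant $t$ multiplies the masses in cells of length $j$ by $t^j$, so we may assume that the weights are integers. All masses are then dyadic rationals. Measure such a number by the logarithm of its magnitude and by the exponent of its denominator. For the values of a cell, each measure is at most the largest sum of the measures of the factors of a rule, plus a fixed polynomial $L$ in the size of the input and the logarithms of the parameters. By induction, the measures are at most $(2j-1)L$ for the cells $(a,j)$, and at most $2jL$ for the cells $(a,b,j)$.\qed

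\pf{Theorem~\ref{th:count}}
By~\eqref{e:good} and induction over the cells, $T_\tau(S)\ge\Phi_\tau(S)\ge w(L_\tau|S)$. Together with~\eqref{e:rec}, this gives $\widehat\lambda(j)\ge\lambda(j)$.

For the upper bound, write $F\preceq F'$ if the coefficients of $F$ are at most those of $F'$ in all degrees up to $k$. Put $c=e^{3\ve}$, and let $\Delta$ be the substitution $X\mapsto cX$. It preserves sums, products and $\preceq$, and $F\preceq\Delta F$ if $F$ has non-negative coefficients. Define
\begin{gather*}
h_j=3\delta\max_{\tau\text{ of length }j}\Phi_\tau(A),\qquad h=\sum_{j=1}^kh_jX^j,\qquad u=\frac1{1-2h},\qquad Y=u^nX,\\
\widehat Q_{ab}^S=1+\sum_{j=1}^kT_{(a,b,j)}(S)X^j.
\end{gather*}
By~\eqref{e:good}, every cell $\tau$ of length $j$ satisfies
\begin{equation}\label{e:up}
T_\tau(S)\le c^j\Phi_\tau(S)+h_j.
\end{equation}

\emph{Step 1: sequences.} We claim that
\begin{equation}\label{e:seq}
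\widehat Q_{ab}^S\preceq\Delta^\ell W,\qquad\text{where }W=\frac1{1-h-\widehat R_b^{S\cap V_{ab}}}.
\end{equation}
Let $W_j$ and $r_j$ be the coefficients of $W$ and of $\widehat R_b^{S\cap V_{ab}}$. Cutting the compositions of $j\ge1$ at the midpoint gives $W_j=\sum W_i(r_m+h_m)W_l$, where the sum runs over the rules $(i,m,l)$ of $(a,b,j)$.

Put $d(j)=\lfloor\log_2j\rfloor+1$. We show by induction that $T_{(a,b,j)}(S)\le c^{jd(j)}W_j$. In each rule, $i$ and $l$ are at most $j/2$, so $d(i)$ and $d(l)$ are at most $d(j)-1$ when defined. Hence, by~\eqref{e:up},
\[
T_{(a,b,j)}(S)\le c^j\,c^{j(d(j)-1)}\sum_{(i,m,l)}W_ir_mW_l+h_j\le c^{jd(j)}W_j.
\]
The last inequality uses the rule $(0,j,0)$ to absorb $h_j$. Since $d(j)\le\ell$, this proves~\eqref{e:seq}.

\emph{Step 2: the errors amount to a change of variable.} We claim that
\begin{equation}\label{e:sub}
\widehat R_a^S\preceq\Delta^{(\ell+1)|S|}\bigl(u^{-1}R_a^S(Y)+h\bigr).
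\end{equation}
The series $u^{-1}R_a^S(Y)$ has non-negative coefficients, because $R_a^S$ has no constant term. If $a\notin S$, then $\Phi_{(a,j)}(S)=0$ for all $j$, and~\eqref{e:sub} follows from~\eqref{e:up}.

For $a\in S$ we use induction on $|S|$. Let $b\in D(a)$ and $V=S\cap V_{ab}$, so that $|V|<|S|$. Since $1-2h-u^{-1}R_b^V(Y)=u^{-1}(1-R_b^V(Y))$, the induction hypothesis and~\eqref{e:seq} give
\begin{equation}\label{e:subq}
\widehat Q_{ab}^S\preceq\Delta^{(\ell+1)|S|-1}\Bigl(\frac u{1-R_b^V(Y)}\Bigr).
\end{equation}
By~\eqref{e:up} we have $\widehat R_a^S\preceq\Delta\bigl(w_aX\prod_b\widehat Q_{ab}^S\bigr)+h$. The product has at most $n-1$ factors, and $Xu^{n-1}=u^{-1}Y$. Inserting~\eqref{e:subq} and using~\eqref{e:rec}, we obtain~\eqref{e:sub}.

Put $K=2nk$. Up to degree $k$, the operator $\Delta^{(\ell+1)n}$ multiplies coefficients by at most $e^{\theta/4}$, by~\eqref{e:par}. Also $F(Y)\preceq u^{nk}F$ for every non-negative series $F$, and $h\preceq2hu=u-1$. So~\eqref{e:sub} and~\eqref{e:subq} give
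\[
\widehat R_a^A\preceq e^{\theta/4}(u^KR_a+2hu),\qquad
\widehat Q_{ab}^A-1\preceq e^{\theta/4}\bigl(u^K(Q_{ab}-1)+2hu\bigr).
\]
Put $E=\sum_aR_a+\sum_a\sum_{b\in D(a)}(Q_{ab}-1)$. Since $\Phi_\tau(A)\le T_\tau(A)$, we deduce
\begin{equation}\label{e:h}
h\preceq3\delta e^{\theta/4}(u^KE+2hu).
\end{equation}
Applying~\eqref{e:sub} to each factor of $\widehat G$ in the same way gives
\begin{equation}\label{e:G}
\widehat G\preceq e^{\theta/4}u^nG(Y)\preceq e^{\theta/4}u^KG.
\end{equation}

\emph{Step 3: a norm.} For a non-negative series $F$ and $m\le k$, put
\[
\|F\|_m=\max_{0\le j\le m}\frac{[X^j](FG)}{\lambda(j)}.
\]
This quantity is monotone for $\preceq$, subadditive and submultiplicative, and $\|1\|_m=1$. If $F$ has no constant term, the coefficients of $F\cdot(F'G)$ up to degree $m$ involve those of $F'G$ only up to degree $m-1$. In that case
\begin{equation}\label{e:shift}
\|FF'\|_m\le\|F\|_m\|F'\|_{m-1}.
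\end{equation}

By Lemma~\ref{l:dec}, the map $(y,x)\mapsto yx$ is injective on $\R_a\times\M$. So $[X^j](R_aG)\le\lambda(j)$ for \emph{every} $j$, and in particular $\|R_a\|_k\le1$.

We deduce that $\|E\|_k\le\kappa$. For general weights, $Q_{ab}-1\preceq\sum_{s=1}^k(R_b)^s$ has norm at most $k$, which suffices. For $w\equiv1$, put $F=1+\sum_{b\in D(a)}(Q_{ab}-1)$. By~\eqref{e:dec}, the coefficients of $XF$ are at most those of $R_a$ in every degree. Hence
\[
[X^j](FG)\le\lambda(j+1)\le n\lambda(j).
\]
Thus $\|F-1\|_k\le n-1$, and summing over $a$ gives $\|E\|_k\le n^2$.

\emph{Step 4: conclusion.} We show by induction on $m\le k$ that $\|h\|_m\le\theta/(16K)$. This is clear for $m=0$. If it holds for $m-1$, then
\[
\|u\|_{m-1}\le\bigl(1-2\|h\|_{m-1}\bigr)^{-1}\le e^{\theta/(4K)}.
\]
Neither $E$ nor $h$ has a constant term, so~\eqref{e:h} and~\eqref{e:shift} give
\[
\|h\|_m\le3\delta e^{\theta/2}\bigl(\kappa+2\|h\|_m\bigr)\le5\delta\kappa+\tfrac12\|h\|_m.
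\]
Hence $\|h\|_m\le10\delta\kappa\le\theta/(16K)$, by~\eqref{e:par}. This completes the induction.

It follows that $\|u^K\|_k\le e^{\theta/4}$. By~\eqref{e:G}, $\widehat G\preceq e^{\theta/2}G\preceq(1+\theta)G$.\qed

\pf{Proposition~\ref{p:attempt}}
Each audit aborts with probability at least $1/3$. Each round takes the third option with probability at least $3\delta/2$, so it aborts with probability at least $\delta/2$. An attempt aborts at most once. This gives the two bounds on expectations.

Consider a round of $\mathsf{Expand}(\tau,S)$, with $\tau$ of length $j$, and put $\Gamma=(1+3j\ve+3\delta)\Phi_\tau(A)$. By~\eqref{e:sample}, the round selects $\rho$ with probability $\Phi_\rho(S)/\Gamma$, and it makes an audit with probability $3e_\tau(S)/\Gamma$. So the call eventually selects $\rho$ with probability
\begin{equation}\label{e:select}
\frac{\Phi_\rho(S)}{\Phi_\tau(S)+3\beta e_\tau(S)}.
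\end{equation}
A selected rule has $\Phi_\rho(S)>0$, so the recursive calls are legitimate.

If the sketches are good, the denominator of~\eqref{e:select} is $T_\tau(S)$. Each $x\in L_\tau|S$ comes from a unique rule and a unique factorization. By induction over the cells, the call returns $x$ with probability $w(x)/T_\tau(S)$: the terms $T_\sigma(S\cap V)$ in $\Phi_\rho(S)$ cancel the denominators of the recursive calls. The same cancellation, with the first identity in~\eqref{e:dec}, shows that an attempt of length $j$ returns $x\in\M_j$ with probability $w(x)/\widehat\lambda(j)$.

By Th.~\ref{th:count}, the attempt aborts with probability at most $\theta$. This probability is at least one third of the probability that an audit takes place.\qed

\medskip
The initial choice in an attempt is cheap. The partial products $\widehat G_b=\prod_{c\ge b}(1-\widehat R_c^{V_c})^{-1}$ satisfy $\widehat G_b=\widehat G_{b'}+\widehat R_b^{V_b}\widehat G_b$, where $b'$ is the letter after $b$ (with $\widehat G_{b'}=1$ if there is none). After tabulating the partial sums of these convolutions in $O(nk^2)$ operations, the choice takes $\Ot(n+k)$ operations. It is always defined, since $T_{(b,1)}(V_b)>0$.

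\pf{Theorem~\ref{th:exact}}
Take $w\equiv1$, $\theta=1$ and $\eta=1/2$, and write $\lambda=\#\M_k$. For given sketches, good or not, let $q(x)$ be the probability that an attempt of length $k$ returns $x$. The derivation of $x$ by the rules is unique, has at most $2k$ cells, and is found in polynomial time from the proof of Lemma~\ref{l:dec}. The number $q(x)$ is the probability of the initial choice times the product of the terms~\eqref{e:select} along this derivation. So $q(x)$ is computable in polynomial time.

Define a Markov chain on $\M_k$ as follows. From $x$, build new sketches and make one attempt. If it returns $y$, move to $y$ with probability $\min(1,q(x)/q(y))$. In all other cases, stay at $x$. A step takes expected polynomial time. For $x\ne y$, the transition probability is
\[
P(x,y)=\mathbb E\min\bigl(q(x),q(y)\bigr),
\]
where the expectation is over the sketches. So $P$ is symmetric. With probability at least $1/2$ the sketches are good, and then $q\ge1/(2\lambda)$ everywhere. Hence $P(x,y)\ge1/(4\lambda)$ for all $x$ and $y$, including $x=y$. Thus $P$ is a mixture, with weights $1/4$ and $3/4$, of the uniform kernel and a doubly stochastic matrix. For $x_0=a^k$, it follows that
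\[
P^t(x_0,y)\le1/\lambda+(3/4)^t\qquad(y\in\M_k).
\]

The sketches are determined by polynomially many subsets of $A$. The probability of each outcome is rational, and can be computed from the functions $\Phi_\tau$ by inclusion-exclusion. So $P$ can be computed exactly in $2^{\mathrm{poly}(n,k)}$ bit operations. Hence there is an explicit polynomial $J=J(n,k)$ such that, for every $t\geq1$, a cost of $2^Jt^3$ suffices on average to compute $P^t(x_0,\cdot)$ and to sample from the law $\pi$ below.

Put $\gamma=2^{-J}$, and choose $t=O(J+k\log n)$ with $(3/4)^t\le\gamma n^{-k}\le\gamma/\lambda$. Then $(1-\gamma)P^t(x_0,y)\le1/\lambda$, so
\[
\pi(y)=\gamma^{-1}\bigl(1/\lambda-(1-\gamma)P^t(x_0,y)\bigr)
\]
is a probability distribution on $\M_k$. As in~\cite{GLMP}, we run the chain for $t$ steps with probability $1-\gamma$, and we compute and sample $\pi$ with probability $\gamma$. The output is exactly uniform. The second branch contributes at most $t^3$ to the expected cost.\qed

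\pf{Theorem~\ref{th:quad}}
For the first point, take $\theta=1$ and failure probability $\eta/4$. Build sketches and make one attempt, and repeat both until an attempt succeeds. By Props.~\ref{p:build} and~\ref{p:attempt}, an iteration costs $\Ot(n^8k^2)$ on average. It has good sketches and succeeds with probability at least $1/4$, and in this case its output is uniform. The probability that the successful iteration had bad sketches is at most $(\eta/4)/(1/4)=\eta$.

For the second point, build the sketches once and suppose that they are good. Repeat attempts, but abandon an attempt as soon as it calls for an audit. Such an attempt costs $\Ot(n^2/\delta)=\Ot(n^5k/\theta)$ on average. It returns each trace with probability at most $1/\lambda(k)$, and it succeeds with probability at least $1-3\theta\ge1/2$. So its law conditioned on success and the uniform law both dominate a measure of mass at least $1-3\theta$.\qed

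\pf{Theorem~\ref{th:root}}
We have
\begin{equation}\label{e:growth}
p_0^{-j}\le\lambda(j)\le(j+1)^np_0^{-j}.
\end{equation}
The left inequality follows from $\lambda(i+j)\le\lambda(i)\lambda(j)$ and Fekete's lemma. The right one holds because, by~\eqref{e:cf}, $G$ is a product of at most $n$ series $(1-\zeta X)^{-1}$ with $|\zeta|\le1/p_0$.

For the first point, take $\theta=1$. With good sketches, $\widehat\lambda(k)^{-1/k}$ lies between $(2(k+1)^n)^{-1/k}p_0$ and $p_0$. For a suitable $k=\Ot(n/\alpha)$, the lower bound is at least $(1-\alpha/2)p_0$. Round this number down to a rational, losing a factor at most $1-\alpha/2$.

For the second point, \eqref{e:growth} and $G(p)\ge1$ give
\[
\nu_p(|x|>k)\le\sum_{j>k}(j+1)^n(1-\alpha)^j\le\eta/2
\]
for a suitable $k=\Ot(n/\alpha)$. Build sketches with $\theta=1$ and failure probability $\eta/8$. Choose $j\le k$ with probability proportional to $\widehat\lambda(j)p^j$, and make an attempt of length $j$. With good sketches, this succeeds with probability at least $1/2$, and the result then has law $\nu_p$ conditioned on $|x|\le k$. Repeat as in the first point of Th.~\ref{th:quad}. The bound on the cost holds for every $p$, even if the assumption on $p$ fails.\qed

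\pf{Theorem~\ref{th:boundary}}
Let $0\le p<p'<p_0$. Draw $x$ from $\nu_{p'}$, and mark its pieces independently with probability $1-p/p'$. Write $x=yz$, where $y$ is the largest prefix without marks. A given pair $(y,z)$ occurs exactly when $x=yz$, the pieces of $y$ are unmarked, and the minimal pieces of $z$ are all marked. If $z$ has $s(z)$ minimal pieces, this event has probability
\[
G(p')^{-1}\;p^{|y|}\;p'^{\,|z|}(1-p/p')^{s(z)}.
\]
So $y$ has law $\nu_p$ and is independent of $z$. Call $\chi_{p,p'}$ the law of $z$. The product of independent traces with laws $\nu_p$ and $\chi_{p,p'}$ then has law $\nu_{p'}$.

Put $t_0=0$. At stage $i$, use Th.~\ref{th:root} to compute $\widehat p\in[(1-2^{-i-1})p_0,\,p_0]$, and set $t_i=(1-2^{-i})\widehat p$. If all these estimates are correct, then
\[
(1-\tfrac32\,2^{-i})p_0\le t_i\le(1-2^{-i})p_0,
\]
so $(t_i)$ increases to $p_0$. Next, use Th.~\ref{th:root} to sample $\nu_{t_i}$, and mark the result to obtain $z_i$ with law $\chi_{t_{i-1},t_i}$. If $t_i\le t_{i-1}$, output the empty trace instead. We allow an error $\eta2^{-i-1}$ in each of the two calls. The whole run can then be coupled, except with probability $\eta$, with a run in which all estimates are correct and all samples are exact.

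In that run, condition on the $t_i$. The trace $y_i=z_1\cdots z_i$ has law $\nu_{t_i}$. A finite trace $x$ is a prefix of the limit if and only if it is a prefix of some $y_i$. This has probability $\lim_it_i^{|x|}=p_0^{|x|}$, so the limit has law $\nu_{p_0}$.

Finally, apply the marking construction with $p=t_i$. If $|x|\ge m$ and the pieces of a fixed prefix of length $m$ are unmarked, then $|y|\ge m$. Hence
\[
\nu_{t_i}(|y|<m)\le\nu_{p'}(|x|<m)+m(1-t_i/p').
\]
As $p'\to p_0$, the first term tends to $0$, because $G(p')\to\infty$. The limit of the second is at most $m2^{1-i}$.\qed

\pf{Theorem~\ref{th:shearer}}
Let $I$ be the set of pairs of distinct non-adjacent vertices of $H$. For a complex vector $z$, write $z(x)$ for the product of the $z_a$ over the pieces of $x$. The multivariate form of~\eqref{e:cf} is the formal identity $Z_H(-z)\sum_{x\in\M}z(x)=1$~\cite{CF}.

Let $p_0(w)$ be the principal root for the weights $w$. If $p_0(w)>1$, the sum converges absolutely for $|z|\le w$, so $w\in\Sh$. Conversely, if $w\in\Sh$, then $\mu$ has no root in the closed unit disc, so $p_0(w)>1$. Also $p_0(tw)=p_0(w)/t$ for $t>0$.

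For the first point, use Th.~\ref{th:root} to compute $\widehat p$ between $p_0(v)/(1+\alpha)$ and $p_0(v)$. If $\widehat p>1$, then $v\in\Sh$. Otherwise $p_0(v)\le1+\alpha$, and $(1+\alpha)v\notin\Sh$.

For the second point, it suffices to approximate $Z_H(-z)$, since the hypothesis only involves $|z|$. Delete the vertices with $z_a=0$, and choose rational weights with $|z_a|\le w_a\le(1+\alpha/3)|z_a|$. Then $(1+\alpha/2)w\in\Sh$, so $p_0=p_0(w)>1+\alpha/2$. By Lemma~\ref{l:dec},
\[
Z_H(-z)=\prod_{b\in A}(1-r_b),\qquad r_b=\sum_{y\in\R_b|V_b}z(y).
\]
For $1\le t<p_0$, the convergence of $G(t)$ and~\eqref{e:rec} imply $tR_b^{V_b}(1)\le R_b^{V_b}(t)<1$. Hence $|r_b|\le R_b^{V_b}(1)\le1/(1+\alpha/2)$, and $|1-r_b|\ge\alpha/3$.

Draw $x$ from $\nu_1$ and factor it as $\prod_bx_b$ with $x_b\in(\R_b|V_b)^*$. For $y\in\R_b|V_b$, the first pyramidal factor of $x_b$ is $y$ with probability $w(y)$. Put $\xi_b=z(y)/w(y)$ in this case, and $\xi_b=0$ if $x_b$ is empty. Then $|\xi_b|\le1$ and $\mathbb E\xi_b=r_b$.

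By Hoeffding's inequality, $N=O(n^2\alpha^{-2}\theta^{-2}\log(2n/\eta))$ samples estimate all the $r_b$ within $\theta\alpha/(6n)$, except with probability $\eta/2$. Since $1\le(1-\alpha/3)p_0$, Th.~\ref{th:root} provides each sample with an error $\eta/(2N)$ in total variation. Each factor $1-r_b$ is then known with relative error at most $\theta/(2n)$. Their product is known with relative error at most $e^{\theta/2}-1\le\theta$.\qed

\end{document}
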